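# Generalized measures without continuous sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agostini, Barrera and Dimonte proved that, for $\lambda\ge\mathfrak c$, subspaces of generalized Baire spaces carry no continuous $\lambda^+$-measure with values in a totally ordered monoid. They assume that every infinite sum is the supremum of its partial sums. We replace the monoid and its sum by a linear order and the comparison test. We show that continuity of the sum is then needed only at cardinals carrying a saturated ideal, so without large cardinals it is not needed at all. The exception is real: if $\lambda$ is the limit of $\omega$ measurable cardinals, then ${}^\omega\lambda$ carries a regular group-valued measure satisfying the comparison test. For $\lambda^+$-algebras on arbitrary spaces we also replace the hypothesis $2^{<\lambda}=\lambda>\omega$ by the optimal one, $\lambda\ge\operatorname{cov}(\mathcal N)$.

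## 1. Introduction

We work in ZFC. Throughout, $\lambda$ is an infinite cardinal, and $\operatorname{cov}(\mathcal N)$ is the least number of Lebesgue null sets covering $[0,1]$.

Let $X$ be a space of weight at most $\lambda$. Let $\mathfrak M\subseteq\mathcal P(X)$ contain the open sets and be closed under unions of at most $\lambda$ sets. We call $(X,\mathfrak M)$ a **$\lambda$-space** if it is of one of two types.

- **Type I.** $X$ is a subspace of some ${}^\gamma S$ with the bounded topology, $\gamma$ is a limit ordinal, and $\mathfrak M$ contains all singletons.
- **Type II.** $X$ is arbitrary and $\mathfrak M$ is closed under complements.

For non-limit $\gamma$ every point has a smallest neighbourhood, and the non-existence results below are trivial.

### Previous results

Agostini, Barrera and Dimonte [ABD] study *continuous $\lambda^+$-measures*, which we call **ABD measures**. These are monotone, non-trivial maps from $\mathfrak M$ to a positively totally ordered monoid. Points are null, and the measures of the neighbourhoods of each point have infimum $0$. The maps are additive on disjoint families of size at most $\lambda$, with respect to an infinitary sum that is *continuous*: at limit lengths it is the supremum of its partial sums.

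The best results I know of are theirs.

1. If $\lambda\ge\mathfrak c$, no $\lambda$-space of type I carries an ABD measure [ABD, Theorem 1.3]. The bound $\mathfrak c$ is optimal [ABD, §5.1].
2. If $2^{<\lambda}=\lambda>\omega$, no $T_0$ $\lambda$-space of type II carries one [ABD, §8].
3. The first result fails if continuity of the sum is simply deleted [ABD, §5.2].

Related limitations for infinite sums in generalized real fields are studied in [Wo].

### New results

Continuity is a strong requirement in non-Archimedean structures. For example, formal sums in Hahn groups need not be suprema of their partial sums. We keep only the comparison test.

**Definition.** Let $L$ be a linear order with least element $0$. A **comparative measure** on a $\lambda$-space is a map $\mu:\mathfrak M\to L$ satisfying the following.

- **(C1)** $\mu$ is monotone and $\mu(\emptyset)=0<\mu(X)$.
- **(C2)** For every $\varepsilon>0$ in $L$, every point has an open neighbourhood of measure $<\varepsilon$.
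- **(C3)** Let $(A_i)_{i<\lambda}$ and $(B_i)_{i<\lambda}$ be two disjoint families in $\mathfrak M$, with empty members allowed. If $\mu(A_i)\le\mu(B_i)$ for all $i$, then $\mu(\bigcup_i A_i)\le\mu(\bigcup_i B_i)$.

We say that $\mu$ **jumps at** an infinite cardinal $\delta\le\lambda$ if there are a disjoint family $(A_\xi)_{\xi<\delta}$ in $\mathfrak M$ and $b\in L$ with
$$\mu\Big(\bigcup_{\xi<\beta}A_\xi\Big)\le b<\mu\Big(\bigcup_{\xi<\delta}A_\xi\Big)\qquad\text{for all }\beta<\delta .$$

For an ABD measure, the measure of a disjoint union is the supremum of the finite subsums [ABD, Proposition 4.1]. Hence *every ABD measure is a comparative measure with no jumps*.

Ideals are always proper and contain all singletons. An ideal is *$\theta$-saturated* if there are no $\theta$ pairwise disjoint sets outside it. Call a regular uncountable $\delta$ a **saturation cardinal** if it carries a $\delta$-complete $\delta$-saturated ideal. Ulam's theorem says that no successor cardinal is a saturation cardinal [Je, Ch. 10], so saturation cardinals are weakly inaccessible. By work of Solovay and Kunen, each of them is measurable in an inner model [Ku].

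**Theorem A.** *Let $\mu$ be a comparative measure on a $\lambda$-space, and let $\Delta$ be the set of saturation cardinals at which $\mu$ jumps. There is an infinite cardinal $d$ with $d\le\lambda<2^d$ such that:*

1. *if $d>\omega$, then $\Delta\cap(\theta,d]\neq\emptyset$ for every cardinal $\theta<d$;*
2. *if $d=\omega$ and the space is of type II, then $\lambda<\operatorname{cov}(\mathcal N)$;*
3. *if $X$ is first countable, then $\operatorname{cf}d=\omega$.*

**Corollary B (impossibility).** *Consider a $\lambda$-space of type I with $\lambda\ge\mathfrak c$, or of type II with $\lambda\ge\operatorname{cov}(\mathcal N)$.*

1. *Every comparative measure on it jumps at some saturation cardinal. In particular, it carries no ABD measure.*
2. *It carries no comparative measure if $\lambda$ is below every weakly inaccessible cardinal, or if there is no inner model with a measurable cardinal.*
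3. *If $2^{<\lambda}=\lambda$, it carries no comparative measure unless $\lambda$ is a saturation cardinal or a limit of saturation cardinals. In particular, there is none on ${}^\lambda\lambda$ or ${}^\lambda2$ when $\lambda=\lambda^{<\lambda}$ is a successor cardinal.*

Indeed, the hypotheses exclude $d=\omega$, and $2^{<\lambda}=\lambda$ forces $d=\lambda$.

Part 1 contains both impossibility results of [ABD]. In type II it improves the cardinal hypothesis even for ABD measures, and the new bound is exact (Proposition 4.1). The next theorem shows that the large cardinal exception cannot be removed.

**Theorem C (existence).** *Let $\lambda$ be the supremum of a strictly increasing $\omega$-sequence of measurable cardinals. There are a linearly ordered abelian group $G$ and a finitely additive comparative measure $\mu$ on the $\lambda^+$-Borel subsets of ${}^\omega\lambda$, with values in $G_{\ge0}$, such that:*

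1. *the conclusion of (C3) is strict whenever one of the assumed inequalities is strict;*
2. *every non-empty open set has positive measure;*
3. *for every $\lambda^+$-Borel $A$ and every $g>0$, there are a closed $F$ and an open $O$ with $F\subseteq A\subseteq O$ and $\mu(O\setminus F)<g$.*

By (C3), the formula $\mathsf{Sum}_i\,\mu(A_i)=\mu(\bigcup_iA_i)$, for disjoint families, defines a partial sum extending $+$. So this measure meets every requirement of [ABD] except continuity of the sum.

Under GCH the two directions match.

**Theorem D.** *Assume GCH. Let $\lambda$ be uncountable and not itself a saturation cardinal; for instance, $\lambda$ may be any successor or singular cardinal. The following are equivalent.*

1. *Some $\lambda$-space carries a comparative measure.*
2. *The $\lambda^+$-Borel sets of ${}^{\operatorname{cf}\lambda}\lambda$ carry a comparative measure.*
3. *$\lambda$ is the supremum of a strictly increasing $\omega$-sequence of measurable cardinals.*

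I do not decide whether ${}^\lambda\lambda$ can carry a comparative measure when $\lambda$ is itself a saturation cardinal.

## 2. Covering numbers

In Sections 2 and 3, fix a comparative measure $\mu$ on a $\lambda$-space. A **region** is an open set in type I, and a member of $\mathfrak M$ in type II. Regions are closed under finite intersections and under unions of size at most $\lambda$. A region is *null* if its measure is $0$, and *positive* otherwise.

**(R1)** Any family of at most $\lambda$ regions can be shrunk to a disjoint family of regions with the same union.

In type II, well-order the family and subtract earlier members. In type I, every family of open sets has a disjoint open refinement with the same union [ABD, Fact 2.1]. Assign each piece to one set containing it.

From (R1), (C1) and (C3) we get:

**(R2)** Suppose the region $A$ is covered by at most $\lambda$ regions $A_i$, and the region $B$ contains disjoint regions $B_i$ with $\mu(A_i)\le\mu(B_i)$. Then $\mu(A)\le\mu(B)$.

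In particular, a union of at most $\lambda$ null regions is null. Since the weight is at most $\lambda$, any union of null open sets is null. The bound on the weight and (C2) also give:

**(R3)** For $\varepsilon>0$, every region is a union of at most $\lambda$ regions of measure $<\varepsilon$. Hence every positive region contains a positive region of measure $<\varepsilon$.

For a region $A$ and $\varepsilon>0$, define
$$c(A,\varepsilon)=\text{the least number of regions of measure}\le\varepsilon\text{ that cover }A .$$
This cardinal is at most $\lambda$ and is attained by a partition of $A$. It is monotone and subadditive in $A$, and non-increasing in $\varepsilon$. The null pieces of a partition can be merged into one, so:

**(R4)** If $c(A,\varepsilon)$ is infinite, then $A$ contains $c(A,\varepsilon)$ disjoint positive regions.

We also need a fact about linear orders.

**(R5)** If $\theta$ is infinite and $(a_i)_{i<\theta^+}$ is a family in $L$, then $\{j:a_j\ge a_i\}$ has size at least $\theta$ for some $i$.

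Otherwise pick $k$ outside $\bigcup_{i<\theta}\{j:a_j\ge a_i\}$. Then $a_i>a_k$ for all $i<\theta$, a contradiction.

**Lemma 2.1.** *Let $A,B$ be regions with $\mu(A)<\mu(B)$. Let $\theta$ be infinite and put $F=\{\varepsilon>0:c(B,\varepsilon)\le\theta\}$.*

*(a) For $\varepsilon\in F$, $A$ does not contain $\theta$ disjoint regions of measure $\ge\varepsilon$.*

*(b) $A$ does not contain $\theta^+$ disjoint regions with measures in $F$.*

*Proof.* Part (a) follows from (R2). Part (b) follows from (a) and (R5). ∎

The next lemma turns covering numbers into disjoint families. For a partition $(P_\xi)$ and a set $E$ of indices, write $P(E)=\bigcup_{\xi\in E}P_\xi$.

**Lemma 2.2.** *Let $\delta=c(A,\varepsilon)$ be uncountable. Assume that either*

*(a) $\delta$ is regular and $\delta\notin\Delta$, or*

*(b) $\Delta\cap(\theta,\delta]=\emptyset$ for some infinite cardinal $\theta<\delta$.*

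*Then $A$ contains $\delta$ disjoint regions of measure $>\varepsilon$.*

*Proof.* Partition $A$ into regions $(P_\xi)_{\xi<\delta}$ of measure $\le\varepsilon$.

(a) The family $J=\{E\subseteq\delta:c(P(E),\varepsilon)<\delta\}$ is a $\delta$-complete ideal, and $\mu(P(E))>\varepsilon$ for $E\notin J$. If $J$ is not $\delta$-saturated, we are done.

Otherwise $\delta$ is a saturation cardinal, so $\mu$ does not jump at $\delta$. For every $\alpha<\delta$ we have $[\alpha,\delta)\notin J$, and hence $\mu(P([\alpha,\delta)))>\varepsilon$. As there is no jump, $\mu(P([\alpha,\beta)))>\varepsilon$ for some $\beta<\delta$. By regularity we can choose $\delta$ disjoint such intervals.

(b) Fix $\theta$ and use induction on $\delta$. By (a) we may assume that $\delta$ is singular. Partition $\delta$ into sets $E_\alpha$, for $\alpha<\operatorname{cf}\delta$, each of size $<\delta$. The cardinals $\delta_\alpha=c(P(E_\alpha),\varepsilon)$ are less than $\delta$ and have sum $\delta$. Those that are at most $\theta$ contribute at most $\theta\cdot\operatorname{cf}\delta<\delta$, so the others have sum $\delta$. Apply the induction hypothesis to each $P(E_\alpha)$ with $\delta_\alpha>\theta$. ∎

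Finally we record the classical splitting argument of Ulam and Tarski.

**Lemma 2.3.** *Let $\theta$ be infinite, let $\mathfrak A$ be an algebra on a set $Y$ closed under unions of size $\theta$, and let $J\subseteq\mathfrak A$. Suppose that $\mathfrak A\setminus J$ contains no disjoint family of length $\theta^+$, and that each of its members is a disjoint union of two of its members. Then $Y$ is a union of at most $2^\theta$ members of $J$.*

*Proof.* Build a binary tree of sets starting from $Y$. Split each set outside $J$ into two such sets, take intersections at limit levels below $\theta^+$, and stop on reaching a member of $J$. The branch followed by any point stops before level $\theta^+$, since otherwise the sets split off along it form a forbidden family. There are at most $|{}^{<\theta^+}2|=2^\theta$ terminal nodes. ∎

In type II every positive region $A$ splits into two positive regions. To see this, take a positive $B\subseteq A$ with $\mu(B)<\mu(A)$. If $A\setminus B$ were null, (R2) would give $\mu(A)\le\mu(B)$.

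## 3. Proof of Theorem A, except part 2

Let $r(A)$ be the least uncountable cardinal greater than all the numbers $c(A,\varepsilon)$. Choose a positive region $U$ with $r(U)$ minimal, and put
$$d=\max\big(\omega,\ \sup_{\varepsilon>0}c(U,\varepsilon)\big)\le\lambda .$$
Every positive region $A\subseteq U$ has $r(A)=r(U)$. In particular,
$$\text{if }d>\omega,\text{ then }\sup_{\varepsilon>0}c(A,\varepsilon)=d\ \text{ for every positive region }A\subseteq U. \tag{3.1}$$
Fix a positive region $V\subseteq U$ with $\mu(V)<\mu(U)$.

**Proof that $\lambda<2^d$.** By Lemma 2.1(b), $V$ contains no $d^+$ disjoint positive regions. Suppose $2^d\le\lambda$.

In type II, Lemma 2.3 writes $V$ as a union of at most $\lambda$ null regions, a contradiction.

In type I, let $O$ be the union of the null open subsets of $V$, and let $Z=V\setminus O$. Every family of open subsets of $V$ has a disjoint open refinement with the same union. The pieces meeting $Z$ are positive, so there are at most $d$ of them. Thus the Hausdorff space $Z$ has hereditary Lindelöf degree $hL(Z)\le d$. De Groot's inequality $|Z|\le2^{hL(Z)}$ for Hausdorff spaces [Ho, §4] gives $|Z|\le\lambda$. The set $O$ is null, and singletons are null by (C1) and (C2). Comparing with empty sets in (C3), we find that $V$ is null, a contradiction.

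**Proof of part 1.** Suppose $\omega\le\theta<d$ and $\Delta\cap(\theta,d]=\emptyset$. By (R3) choose $a$ with $0<a<\mu(V)$. Partition $U$ into $\nu=c(U,a)$ regions $U_j$ of measure $\le a$. Since $\max(\nu,\theta^+)<r(U)=r(V)$, there is $\varepsilon>0$ with
$$\delta:=c(V,\varepsilon)\ge\max(\nu,\theta^+).$$

We claim that $c(U_j,\varepsilon)<\delta$ for every $j$. Otherwise Lemma 2.2(b) gives $\delta$ disjoint regions of measure $>\varepsilon$ inside $U_j$. Then (R2) gives $\mu(V)\le\mu(U_j)\le a$, which is false.

It follows that $c(U,\varepsilon)\le\nu\cdot\delta=\delta$. By Lemma 2.2(b) again, $V$ contains $\delta$ disjoint regions of measure $>\varepsilon$. So $\mu(U)\le\mu(V)$ by (R2), a contradiction.

**Proof of part 3.** Some point has no null open neighbourhood, since $X$ is positive. By (C2), the measures $\varepsilon_n$ of a countable base at that point are coinitial in $L\setminus\{0\}$.

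Suppose $\operatorname{cf}d>\omega$. By (3.1), $c(V,\varepsilon_n)=d$ for some $n$. By (R4), $V$ contains $d$ disjoint positive regions. For some $k$, there are $d$ of them with measure $\ge\varepsilon_k$. Since $c(U,\varepsilon_k)\le d$, this contradicts Lemma 2.1(a). ∎

## 4. The threshold $\operatorname{cov}(\mathcal N)$

We now prove part 2 of Theorem A. Assume that the space is of type II and $d=\omega$. Keep $U$ and $V$, and choose a positive region $W\subseteq V$ with $\mu(W)<\mu(V)$.

We construct a real-valued measure on $W$ from ratios of covering numbers, as in the construction of Haar measure. The result is in the spirit of the representation theorems for qualitative probability, such as [Vi]. By the remark after Lemma 2.3, every positive region contains infinitely many disjoint positive regions.

**Step 1.** *If $A_n\subseteq V$ are disjoint regions and $\varepsilon>0$, then $\mu(\bigcup_{n\ge k}A_n)<\varepsilon$ for some $k$.*

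Take a positive region $B$ with $\mu(B)<\varepsilon$, and disjoint positive regions $B_j\subseteq B$ for $j<\omega$. For each $j$ there is $k_j$ such that
$$\mu\Big(\bigcup_{k_j\le n<l}A_n\Big)\le\mu(B_j)\quad\text{for all }l<\omega.$$
Otherwise $V$ would contain infinitely many disjoint regions of measure $>\mu(B_j)$, contrary to Lemma 2.1(a). We may take the $k_j$ strictly increasing. Comparing the block $[k_j,k_{j+1})$ with $B_j$ gives $\mu(\bigcup_{n\ge k_0}A_n)\le\mu(B)$.

Applying Step 1 to a countable partition of $V$ into regions of measure $\le\varepsilon$ shows that $c(V,\varepsilon)$ is finite.

Let $p(A,\varepsilon)$ be the supremum of the sizes of disjoint families of regions of measure $>\varepsilon$ inside $A$.

**Step 2.** *If $A,B\subseteq W$ are regions with $\mu(A)\le\mu(B)$, then $p(A,\varepsilon)\le c(B,\varepsilon)$.*

Suppose not. Then $A$ contains $c(B,\varepsilon)+1$ disjoint regions of measure $>\varepsilon$. Let $E$ be one of them and $A'$ the union of the others. By (R2), $\mu(A')\ge\mu(B)\ge\mu(A)$.

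Now let $C,C'$ be regions with $\mu(C)\le\mu(A)$ and $\mu(C')\le\varepsilon$. Comparing them with $A'$ and $E$ gives $\mu(C\cup C')\le\mu(A)$. By induction, every finite union of regions of measure $\le\varepsilon$ has measure $\le\mu(A)$. Hence $\mu(V)\le\mu(A)\le\mu(W)$, a contradiction.

**Step 3.** *For every region $A\subseteq W$ we have $c(A,\varepsilon)\le p(A,\varepsilon)+2$.*

Put $p=p(A,\varepsilon)$, which is finite by Step 2. Take $p+1$ disjoint positive regions inside a region of measure $\le\varepsilon$, and let $\eta$ be the least of their measures. By (R2), a union of at most $p$ regions of measure $\le\eta$ has measure $\le\varepsilon$.

Partition $A$ into finitely many regions of measure $\le\eta$ and list them. Cut the list into consecutive blocks, closing a block as soon as its union has measure $>\varepsilon$. There are at most $p$ closed blocks. Remove the last piece from each of them. The shortened blocks, the unclosed remainder, and the union of the removed pieces give a cover of $A$ by at most $p+2$ regions of measure $\le\varepsilon$.

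**Step 4.** For disjoint regions $A,B\subseteq W$, Steps 2 and 3 give
$$c(A\cup B,\varepsilon)\le c(A,\varepsilon)+c(B,\varepsilon)\le p(A\cup B,\varepsilon)+4\le c(A\cup B,\varepsilon)+4 .$$
They also show that $\mu(A)\le\mu(B)$ implies $c(A,\varepsilon)\le c(B,\varepsilon)+2$, for all regions $A,B\subseteq W$.

For each $n$, the region $W$ contains $n$ disjoint positive regions. So by (R3) and Step 2 there is $\varepsilon_n>0$ with $c(W,\varepsilon_n)\ge n$. Taking the limit along a non-principal ultrafilter on $\omega$, put
$$m(A)=\lim_n\frac{c(A,\varepsilon_n)}{c(W,\varepsilon_n)} .$$
Then $m$ is a finitely additive probability on the regions inside $W$, and $\mu(A)\le\mu(B)$ implies $m(A)\le m(B)$.

If $\mu(A)>0$, then $W$ is a finite union of regions of $\mu$-measure $\le\mu(A)$, so $m(A)>0$. Thus $m$-null regions are $\mu$-null.

For each $n\geq 1$, one of $n$ disjoint positive regions in $W$, say $B$, has $m(B)\le1/n$. Every region in $W$ of $\mu$-measure $\le\mu(B)$ then has $m$-measure $\le1/n$. Together with Step 1, this shows that $m$ is countably additive. Finitely many such regions cover $W$, so $m$ is atomless.

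An atomless probability space carries a measurable map $f$ into $[0,1]$ whose distribution is Lebesgue measure. If $\lambda$ Borel null sets covered $[0,1]$, their preimages under $f$ would cover $W$ by $\lambda$ many $\mu$-null regions. This is impossible, so $\lambda<\operatorname{cov}(\mathcal N)$. Theorem A is proved. ∎

**Proposition 4.1.** *Some $\lambda$-space of type II carries an ABD measure if and only if $\lambda<\operatorname{cov}(\mathcal N)$.*

*Proof.* One direction is Corollary B. The other is a standard extension of Lebesgue measure; compare [Dz, Example 6.3].

Let $\lambda<\operatorname{cov}(\mathcal N)$, and let $m$ be the coin-tossing measure on ${}^\omega2$. Let $\mathcal I$ consist of the sets covered by $\lambda$ null sets. No Borel set of positive measure lies in $\mathcal I$, because countably many of its translates cover almost all of ${}^\omega2$. So $\mu(B\mathbin\triangle N)=m(B)$ is well defined for $B$ Borel and $N\in\mathcal I$.

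The union of $\lambda$ Borel sets differs by a member of $\mathcal I$ from a countable subunion of maximal measure. Hence the domain of $\mu$ is a $\lambda^+$-algebra. In a disjoint family of size at most $\lambda$, only countably many members are positive, and the union of the others lies in $\mathcal I$. So $\mu$ is an ABD measure with values in $[0,\infty]$. ∎

## 5. Proof of Theorem C

Let $\kappa_0<\kappa_1<\cdots$ be measurable cardinals with supremum $\lambda$, and let $\mathcal U_n$ be a normal measure on $\kappa_n$. "Almost all $\xi<\kappa_n$" refers to $\mathcal U_n$. Put
$$K=\prod_{n<\omega}\kappa_n,\qquad T_n=\prod_{k<n}\kappa_k,\qquad N_s=\{x\in K:s\subseteq x\}.$$

Each cone $N_s$ is a disjoint union of exactly $\lambda$ proper subcones: split it into the cones $N_{s^\frown\xi}$, and for $k<\omega$ split $N_{s^\frown k}$ into cones of length $|s|+k+2$. Iterating gives a homeomorphism between ${}^\omega\lambda$ and $K$. We therefore work on $K$.

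### 5.1 The value group

Let $G_n=\mathbb Z^{T_n}$, so that $|G_n|<\kappa_n$. For $f\in G_{n+1}$ and $\xi<\kappa_n$, define $f_\xi\in G_n$ by $f_\xi(s)=f(s^\frown\xi)$. Almost all the $f_\xi$ equal a single element, which we call $\pi f$. The maps $\pi:G_{n+1}\to G_n$ are homomorphisms. They preserve constant functions and the pointwise order, which we denote by $\le_{\rm pt}$.

Define linear group orders by recursion. The group $G_0=\mathbb Z$ has its usual order. A non-zero $f\in G_{n+1}$ is positive if the first non-zero term of
$$\pi f,\ f_0,\ f_1,\ \dots,\ f_\xi,\ \dots\qquad(\xi<\kappa_n)$$
is positive in $G_n$. Then $f\ge0$ implies $\pi f\ge0$, and $\pi f>0$ implies $f>0$. By induction, $f\ge_{\rm pt}0$ implies $f\ge0$.

Let
$$G=\Big\{(g_n)\in\prod_nG_n:\ \pi g_{n+1}=g_n\text{ for all }n\Big\}.$$
The non-zero coordinates of any $g\ne0$ form a final segment and all have the same sign. Giving $g$ that sign makes $G$ a linearly ordered abelian group. We have $g\ge0$ if and only if all $g_n\ge0$.

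A family $(f^i)$ in $G_n$ is *point-finite* if, for each $s\in T_n$, only finitely many $f^i(s)$ are non-zero. Such a family has a pointwise sum. The following lemma is where normality is used.

**Lemma 5.1.** *Let $(f^i)_{i\in I}$ be a point-finite family in $G_n$ with all $f^i\ge0$, and let $f$ be its sum.*

*(a) $f\ge0$, and $f>0$ if some $f^i>0$.*

*(b) If $n\ge1$, then $(\pi f^i)_i$ is point-finite and $\pi f\ge\sum_i\pi f^i$.*

*Proof.* The case $n=0$ is clear. Assume (a) for $G_n$, and take a family in $G_{n+1}$. We may assume that $I\neq\emptyset$ and that all $f^i>0$.

Put $\sigma=|T_n|+\aleph_0$, so that $\sigma^+<\kappa_n$. By point-finiteness, each set $I_\xi=\{i:f^i_\xi\ne0\}$ has size at most $\sigma$. The set $I^*=\{i:\pi f^i\neq0\}$ also has size at most $\sigma$. Otherwise, by completeness of $\mathcal U_n$, some $I_\xi$ would contain $\sigma^+$ of its members. So for almost all $\xi$,
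$$f^i_\xi=\pi f^i>0\quad\text{for all }i\in I^*. \tag{5.1}$$

For $i\notin I^*$, the set $Z_i=\{\xi:f^i_\xi\ne0\}$ is non-empty and $\mathcal U_n$-null, and $f^i_{\min Z_i}>0$. For each $\eta<\kappa_n$, the set $Y_\eta=\bigcup\{Z_i:i\in I_\eta\setminus I^*\}$ is $\mathcal U_n$-null. By normality, almost all $\xi$ lie outside $\bigcup_{\eta<\xi}Y_\eta$. If such a $\xi$ belongs to $Z_i$, then $\xi=\min Z_i$, because $Z_i\subseteq Y_{\min Z_i}$. So for almost all $\xi$,
$$f^i_\xi\ge0\quad\text{for all }i\notin I^*. \tag{5.2}$$

Choose $\xi$ satisfying (5.1), (5.2) and $f_\xi=\pi f$. Then $(\pi f^i)_i$ is point-finite, and
$$\pi f=\sum_{i\in I^*}\pi f^i+\sum_{i\notin I^*}f^i_\xi .$$
By the induction hypothesis the second sum is $\ge0$. This proves (b).

If $I^*\neq\emptyset$, the first sum is $>0$, so $\pi f>0$ and $f>0$.

If $I^*=\emptyset$, we still have $\pi f\ge0$. Let $\zeta=\min\bigcup_iZ_i$. Then $f_\eta=0$ for $\eta<\zeta$. All the $f^i_\zeta$ are $\ge0$ and at least one is $>0$, so $f_\zeta>0$ by the induction hypothesis. Hence $f>0$. ∎

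### 5.2 The measure

For $s\in T_n$, let $\mathcal F_s$ be the filter on $K$ generated by the closed *boxes*
$$\{s\}\times\prod_{k\ge n}H_k,\qquad H_k\in\mathcal U_k .$$
It is $\kappa_n$-complete. The boxes are the conditions of diagonal Prikry forcing, which also underlie the $\vec{\mathcal U}$-Baire property (see [DIL]). Lemma 5.2 below is a form of the Prikry property.

A set belongs to $\mathcal F_s$ if and only if it belongs to $\mathcal F_{s^\frown\xi}$ for almost all $\xi<\kappa_n$. For the backward direction, intersect in each coordinate $k>n$ the at most $\kappa_n$ witnessing members of $\mathcal U_k$.

For any $A\subseteq K$, let $\mu_n(A)\in G_n$ be the characteristic function of $\{s\in T_n:A\in\mathcal F_s\}$. The preceding equivalence says that $\pi\mu_{n+1}(A)=\mu_n(A)$. Thus
$$\mu(A)=(\mu_n(A))_{n<\omega}\in G_{\ge0}.$$

Let $\mathfrak M$ be the family of sets $A$ such that every $\mathcal F_s$ contains $A$ or $K\setminus A$. It is an algebra, and $\mu$ is finitely additive on it.

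**Lemma 5.2.** *Let $A=\bigcup_{i<\lambda}A_i$ with all $A_i\in\mathfrak M$. Let $h_m$ be the characteristic function of $\{t\in T_m:A_i\in\mathcal F_t\text{ for some }i\}$. Then $A\in\mathfrak M$, and for every $s\in T_n$,*
$$\mu_n(A)(s)=(\pi^{m-n}h_m)(s)\quad\text{for all sufficiently large }m.$$

*Proof.* We have $h_m\le_{\rm pt}\pi h_{m+1}$. So $e_m=(\pi^{m-n}h_m)(s)$, for $m\ge n$, is a non-decreasing sequence in $\{0,1\}$.

Suppose some $e_m=1$. Since $h_m\le_{\rm pt}\mu_m(A)$, we get $\mu_n(A)(s)=1$, that is, $A\in\mathcal F_s$.

Suppose all $e_m=0$. For $m>n$ put $C_m=K\setminus\bigcup_{i<\kappa_{m-1}}A_i$. If $h_m(t)=0$, then $\mathcal F_t$ contains every $K\setminus A_i$, so it contains $C_m$ by $\kappa_m$-completeness. Thus $1-h_m\le_{\rm pt}\mu_m(C_m)$. Applying $\pi^{m-n}$ gives $C_m\in\mathcal F_s$. By countable completeness, $K\setminus A=\bigcap_{m>n}C_m\in\mathcal F_s$. ∎

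Let $s\in T_n$ and $t\in T_m$. If $m\ge n$, then $N_t$ is contained in $N_s$ or disjoint from it. If $m<n$, then some box in $\mathcal F_t$ misses $N_s$. Hence
$$N_s\in\mathfrak M,\qquad \mu_n(N_s)>0,\qquad\mu_m(N_s)=0\ \text{ for }m<n .$$
There are $\lambda$ cones, so by Lemma 5.2 the algebra $\mathfrak M$ contains all $\lambda^+$-Borel sets. Axiom (C1) and property 2 follow.

**Axiom (C2) and property 3.** Let $g>0$, and choose $m$ with $g_m>0$. Any set $C$ with $\mu_m(C)=0$ has $\mu(C)<g$. This applies to all cones of length greater than $m$, which proves (C2).

Given $A\in\mathfrak M$, choose for each $t\in T_m$ a box $Q_t$ with stem $t$ that is contained in $A$ or disjoint from $A$. Let $F$ be the union of the boxes of the first kind. Let $O$ be the complement of the union of the boxes of the second kind. The boxes lie in different members of a clopen partition, so $F$ is closed and $O$ is open. We have $F\subseteq A\subseteq O$ and $\mu_m(O\setminus F)=0$, which proves property 3.

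**Axiom (C3) and property 1.** Let $(A_i)$ and $(B_i)$ be disjoint families with unions $A$ and $B$, and suppose $\mu(A_i)\le\mu(B_i)$ for all $i$. For each $m$, the elements $f^i_m=\mu_m(B_i)-\mu_m(A_i)$ are $\ge0$ in $G_m$. They form a point-finite family, since a filter contains at most one member of a disjoint family.

Put $u_m=\sum_if^i_m$. Lemma 5.1 gives $u_m\ge0$ and $\pi u_{m+1}\ge u_m$.

Fix $n$, and put $v_m=\pi^{m-n}u_m$ for $m\ge n$. Then $v_{m+1}-v_m\ge0$ in $G_n$. For a disjoint family, the function $h_m$ of Lemma 5.2 is $\sum_i\mu_m(A_i)$. So at each $s\in T_n$, the value $v_m(s)$ is eventually $\mu_n(B)(s)-\mu_n(A)(s)$. Therefore
$$\mu_n(B)-\mu_n(A)=u_n+\sum_{m\ge n}(v_{m+1}-v_m)$$
is a point-finite sum of non-negative elements of $G_n$. By Lemma 5.1(a) it is $\ge0$. As $n$ was arbitrary, $\mu(A)\le\mu(B)$.

If $\mu(A_i)<\mu(B_i)$ for some $i$, then $f^i_n>0$ for some $n$. Lemma 5.1(a) gives first $u_n>0$ and then $\mu_n(B)>\mu_n(A)$. So $\mu(A)<\mu(B)$. ∎

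## 6. Proof of Theorem D

Theorem C gives $3\Rightarrow2$. Under GCH the space ${}^{\operatorname{cf}\lambda}\lambda$ has weight $\lambda$, which gives $2\Rightarrow1$.

For $1\Rightarrow3$ we need a disjoint refinement lemma. The argument goes back to Baumgartner, Hajnal and Máté and to Taylor (see [Ta]); we include it for completeness.

**Lemma 6.1.** *Let $\theta$ be infinite. Let $J_i$, for $i<\theta$, be $\theta^+$-complete ideals on one set, none of them $\theta^+$-saturated. Then there are pairwise disjoint sets $E_i\notin J_i$.*

*Proof.* Proceed in $\theta$ stages. We maintain that every set chosen so far belongs to $J_i$ for each $i$ whose set $E_i$ is not yet chosen. Call such an $i$ *waiting*.

At stage $\alpha$, do nothing unless $\alpha$ is waiting. If it is, the union of the chosen sets belongs to $J_\alpha$. So there is a family $\mathcal A$ of $\theta^+$ disjoint sets outside $J_\alpha$, all disjoint from that union. Let $H$ be the set of waiting $i$ with $|\mathcal A\setminus J_i|=\theta^+$, and note that $\alpha\in H$.

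For each waiting $i\notin H$, discard the members of $\mathcal A\setminus J_i$. This discards at most $\theta$ sets in total. From the rest choose distinct $E_i\notin J_i$ for $i\in H$. The invariant is preserved. ∎

Now assume GCH and let $\mu$ be a comparative measure on a $\lambda$-space. Take $d$, $U$ and $V$ as in Section 3. Since $d\le\lambda<2^d$, we have $d=\lambda$.

Let $D\subseteq L$ be non-empty and downward closed, and let $\theta<\lambda$ be infinite. Call a region **$(D,\theta)$-small** if it is a union of at most $\theta$ regions with measures in $D$. Suppose a region that is not $(D,\theta)$-small is partitioned into regions $(P_\xi)_{\xi<\nu}$, possibly empty, with $\nu\le\lambda$ and all measures in $D$. Then
$$J=\{E\subseteq\nu:P(E)\text{ is }(D,\theta)\text{-small}\} \tag{6.1}$$
is a $\theta^+$-complete ideal on $\nu$, and $\mu(P(E))\notin D$ for $E\notin J$.

### Step 1: $\operatorname{cf}\lambda=\omega$

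Suppose not. By Theorem A(3), $X$ is not first countable, so in type I we have $\operatorname{cf}\gamma>\omega$. In both types, countable intersections of regions are therefore regions.

Put $\tau=1$ if $\lambda$ is regular, and $\tau=\operatorname{cf}\lambda$ otherwise. For each $\varepsilon>0$, every region in $V$ can be partitioned into $\tau$ regions $Q$ with $c(Q,\varepsilon)<\lambda$. For singular $\lambda$, group the pieces of a partition into regions of measure $\le\varepsilon$. For regular $\lambda$ we have $\lambda\notin\Delta$, so $c(V,\varepsilon)<\lambda$ by Lemmas 2.2(a) and 2.1(a).

By GCH, $\tau^\omega<\lambda$. Using (3.1), choose $a>0$ with $c(V,a)>\tau^\omega$. Choose a positive region $W\subseteq V$ with $\mu(W)\le a$. By (3.1) and (R4), it contains disjoint positive regions $W_n$ for $n<\omega$.

For $s\in{}^{<\omega}\tau$ we define a region $Q_s$, an infinite cardinal $\theta_s<\lambda$ and a value $\varepsilon_s\in(0,a]$. Start with $Q_\emptyset=V$ and $\theta_\emptyset=\omega$. Given $Q_s$ and $\theta_s$:

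- Choose $\varepsilon_s$ so that $W_{|s|}$ contains $\theta_s$ disjoint regions of measure $\ge\varepsilon_s$. This is possible by (3.1), (R4) and (R5).
- Partition $Q_s$ into regions $Q_{s^\frown\alpha}$, for $\alpha<\tau$, and choose the cardinals so that $c(Q_{s^\frown\alpha},\varepsilon_s)\le\theta_{s^\frown\alpha}<\lambda$.

The regions $\bigcap_nQ_{x\restriction n}$, for $x\in{}^\omega\tau$, cover $V$. So one of them, $Q$, has $\mu(Q)>a$. For the corresponding $x$, put
$$\varepsilon_n=\varepsilon_{x\restriction n},\qquad\theta=\sup_n\theta_{x\restriction n}<\lambda,\qquad D=\{b\in L:b\le\varepsilon_n\text{ for all }n\}.$$
Then $c(Q,\varepsilon_n)\le\theta$ for all $n$. Hence $c(Q,b)\le\theta$ for all $b\notin D$.

We claim that every region $A\subseteq Q$ with $\mu(A)\le\varepsilon_0$ is $(D,\theta)$-small. The common refinement of partitions witnessing $c(Q,\varepsilon_n)\le\theta$ splits $A$ into at most $\theta^\omega\le\theta^+$ regions with measures in $D$. If $A$ were not small, (6.1) would give a $\theta^+$-complete ideal on $\theta^+$. By Ulam's theorem it is not $\theta^+$-saturated, so $A$ would contain $\theta^+$ disjoint regions with measures outside $D$. Since $\mu(A)<\mu(Q)$, this contradicts Lemma 2.1(b).

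As $c(Q,\varepsilon_0)\le\theta$, the region $Q$ is itself $(D,\theta)$-small. On the other hand, the families chosen in the $W_n$ give $\theta$ disjoint regions in $W$ whose measures are upper bounds for $D$. By (R2), $\mu(Q)\le\mu(W)\le a$, a contradiction.

### Step 2: $\lambda$ is a limit of measurable cardinals

Suppose not. Since $\lambda$ is singular, there is an infinite $\theta_0<\lambda$ with no measurable cardinal in $(\theta_0,\lambda]$.

Let $\theta_0\le\theta<\lambda$. We first check that no $\theta^+$-complete ideal $J$ on $\lambda$ is $\theta^+$-saturated. Suppose $J$ is. If some set outside $J$ cannot be split into two such sets, we obtain a non-principal $\theta^+$-complete ultrafilter on $\lambda$. Its completeness is a measurable cardinal in $(\theta,\lambda]$, which is excluded. Otherwise Lemma 2.3 partitions $\lambda$ into $2^\theta=\theta^+$ members of $J$. This induces a $\theta^+$-complete $\theta^+$-saturated ideal on $\theta^+$, contrary to Ulam's theorem.

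By (R3) and (6.1) we conclude:

**(†)** Let $\theta_0\le\theta<\lambda$, and let $D$ be downward closed with a non-zero element. Then every region that is not $(D,\theta)$-small contains $\theta^+$ disjoint regions with measures outside $D$.

In particular, if $c(A,\varepsilon)>\theta$, then $A$ contains $\theta^+$ disjoint regions of measure $>\varepsilon$.

Choose regions $V\supseteq V'\supseteq V''$ and $a\in L$ with $\mu(V)>\mu(V')>\mu(V'')>a>0$.

We have $c(V,a)<\lambda$. Otherwise, partition $V$ into regions $Q_n$, for $n<\omega$, with $c(Q_n,a)<\lambda$. These covering numbers are unbounded in $\lambda$. Applying (†) in infinitely many different $Q_n$, with values of $\theta$ tending to $\lambda$, gives $\lambda$ disjoint regions of measure $>a$ in $V$. This contradicts Lemma 2.1(a).

Put
$$\theta=\max(\theta_0,c(V,a))<\lambda,\qquad D=\{0\}\cup\{\varepsilon>0:c(V,\varepsilon)>\theta\}.$$
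The set $D$ is downward closed, and by (3.1) it contains some $b>0$. By Lemma 2.1(b), $V'$ contains no $\theta^+$ disjoint regions with measures outside $D$. So by (†) we can write $V'=\bigcup_{i<\theta}A_i$ with regions $A_i$ such that $\mu(A_i)\in D$. Put $b_i=\max(b,\mu(A_i))\in D$.

We claim that $c(V'',b_i)>\theta$ for every $i$. The region $V$ is a union of at most $\theta$ regions of measure $\le a$. Since $c(V,b_i)>\theta$, one of them, $Q$, has $c(Q,b_i)>\theta$. By (†), $Q$ contains $\theta^+$ disjoint regions of measure $>b_i$. Since $\mu(Q)<\mu(V'')$, Lemma 2.1(a) gives the claim.

Partition $V''$ into regions $(P_\xi)_{\xi<\lambda}$ of measure $\le b$. By the claim, each
$$J_i=\{E\subseteq\lambda:c(P(E),b_i)\le\theta\}$$
is a $\theta^+$-complete ideal on $\lambda$, and we have seen that it is not $\theta^+$-saturated. Lemma 6.1 gives disjoint sets $E_i\notin J_i$. The regions $P(E_i)\subseteq V''$ are disjoint, and $\mu(P(E_i))>b_i\ge\mu(A_i)$. By (R2), $\mu(V')\le\mu(V'')$, a contradiction.

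Steps 1 and 2 give $1\Rightarrow3$. ∎

## References

- **[ABD]** C. Agostini, F. Barrera, V. Dimonte, *On the problem of generalized measures: an impossibility result*, arXiv:2601.13321 (2026).
- **[DIL]** V. Dimonte, M. Iannella, P. Lücke, *Descriptive properties of I2-embeddings*, arXiv:2311.00376 (2023).
- **[Dz]** S. V. Dzhenzher, *Extension of kappa-additive measures*, arXiv:2611.02729 (2026).
- **[Ho]** R. Hodel, *Cardinal functions I*, in: Handbook of Set-Theoretic Topology, North-Holland, 1984.
- **[Je]** T. Jech, *Set Theory*, third edition, Springer, 2003.
- **[Ku]** K. Kunen, *Some applications of iterated ultrapowers in set theory*, Ann. Math. Logic 1 (1970).
- **[Ta]** A. D. Taylor, *On saturated sets of ideals and Ulam's problem*, Fund. Math. 109 (1980).
- **[Vi]** C. Villegas, *On qualitative probability σ-algebras*, Ann. Math. Statist. 35 (1964).
- **[Wo]** N. J. H. Wontner, *Views from a Peak: Generalisations and Descriptive Set Theory*, PhD thesis, Universiteit van Amsterdam, 2023.
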